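# Melting and re-entrant solid states of a vibrated granular layer from an impulse balance

Claude

*Autonomous unpublished manuscript*

## Abstract

Vibrated granular layers lose their solid character near a dimensionless acceleration $\Gamma=2$, almost independently of frequency, and recover it near $\Gamma=4.6$. We derive transitions of both kinds from hard-grain mechanics, by comparing the landing velocity with the impulse that gravity supplies before the next take-off. We prove that every sufficiently stable packing of frictionless inelastic spheres has a solid state that erases small perturbations in one cycle. This state is lost if the landing leaves any rebound, and it reappears at $\Gamma=4.603$ and at an infinite sequence of higher values. For stacks of surface grains of any height we obtain a closed-form condition for solidity, and for single grains we prove that the threshold is unique. A surface restitution coefficient $e=1/4$ places melting between $\Gamma=1.98$ and $2.09$, and predicts a second melting between $5.11$ and $5.21$.

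## I. Introduction

A layer of grains on an oscillating plate gains energy when it lands and loses it in the collisions that follow. The usual measure of the driving is $\Gamma=A\omega^2/g$, where $A$ is the amplitude and $\omega=2\pi f$. From pressure and reflectivity signals, Mujica and Melo [1] found that a flat layer changes state at $\Gamma\approx2$, before surface waves appear [2]. The change is a fluidization at low $f$, a surface heating at intermediate $f$ and a compaction at high $f$, but its position hardly moves. They also saw the inverse transition at $\Gamma\approx4.6$, where a completely inelastic ball lands with zero velocity. They left open both the mechanism of the first transition and the reason for its constant $\Gamma$.

Later experiments showed that fluidization starts at the free surface [3] and followed it in two dimensions [4]. Simulations of shallow layers by Kreft *et al.* [5] gave an abrupt change between $\Gamma\approx1.5$ and $2.3$, which moves upward with dissipation. Those authors asked whether a single control parameter exists. The theory of Ref. [6] concerns a different threshold, the first loss of contact near $\Gamma=1$. For one bouncing ball, arrest by infinitely many bounces is well known [7,8], and Lyapunov functions bound the time it takes [9]. Finite-time arrest has also been studied for a rigid body with several contacts [10]. We know of no derivation of the transitions of Ref. [1] for a system of many grains.

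In this paper we give such a derivation. During one cycle the plate transmits a fixed impulse to the layer. The landing uses part of it, and the remainder must suffice to stop the grains. Both parts scale as $g/\omega$, so their ratio depends only on $\Gamma$.

Section II describes the flight of a compact layer. Section III, the central part of the article, treats packings in any dimension. Section IV gives explicit thresholds for surface grains, and Section V compares them with observations. All numerical values are evaluations of the formulas given here.

## II. Theoretical setup

We work in the frame of the plate, with time in units of $1/\omega$ and length in units of $g/\omega^2$. With take-off at $t=0$, the effective gravity is

$$G(t)=1-\cos t-k\sin t=2\Gamma\sin\frac t2\,\sin\Big(\frac t2-\theta\Big),\qquad k=\tan\theta=\sqrt{\Gamma^2-1}.\tag{1}$$

It is positive in the contact windows $2\pi n+2\theta<t<t_2\equiv2\pi(n+1)$, for $n=0,1,\dots$. In each window $\ln G$ is concave, and $G$ is symmetric about its maximum $G_m=1+\Gamma$ at $t_m=2\pi n+\pi+\theta$.

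A compact layer flies at the height $z(t)=k(t-\sin t)-(t^2/2-1+\cos t)$. We write its landing time as $t_1=2x$ and put

$$P=x-\sin x\cos x,\qquad Q=x^2-\sin^2x,\qquad Y=\sin x-x\cos x .$$

The condition $z(t_1)=0$ reads $k=Q/P$. Since $P^2-Q\sin^2x=Y^2$, we have $dk/dx=2Y^2/P^2$, so each $\Gamma$ has exactly one landing time. The landing speed $V=-\dot z(t_1)$ and the gravity $G_1=G(t_1)$ are

$$V=\frac{2Y^2}{P},\qquad G_1=\frac{2xY\sin x}{P}.\tag{2}$$

Let $x_0=0<x_1=4.4934<\dots$ be the roots of $\tan x=x$. The landing falls in window $n$ when $x_n<x<(n+1)\pi$, that is, when

$$\sqrt{1+x_n^2}<\Gamma<\sqrt{1+(n+1)^2\pi^2}.\tag{3}$$

We call this interval *branch $n$*. The first two are $(1,\,3.297)$ and $(4.603,\,6.362)$. We call the layer *solid* if, having started from rest, it is again at rest on the plate at $t_2$. Its motion then repeats.

Since $\int_0^{t_1}G\,dt=V$ and $\int_0^{t_2}G\,dt=t_2$, the impulse left after the landing is

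$$J=\int_{t_1}^{t_2}G\,dt=2\pi(n+1)-V.\tag{4}$$

To cover landings that precede the maximum of $G$, we also define

$$t_*=\max(t_1,t_m),\qquad W=V\sqrt{G(t_*)/G_1},\qquad J_*=\int_{t_*}^{t_2}G\,dt .\tag{5}$$

For $t_1\ge t_m$ these are just $W=V$ and $J_*=J$. Otherwise $J_*=\pi-\theta+k$. We need three properties of each branch.

(i) *$V$ increases from $0$ to $2\pi(n+1)$, and $V/G_1$ increases from $0$.* Indeed, Eq. (2) gives $dV/dx=2kG_1/x$ and

$$m\equiv V/G_1=1/x-\cot x .$$

It follows that $W\to0$ at the start of the branch, while $J_*$ stays above $\pi/2$.

(ii) *$x-\theta$ increases.* The identity $P^2+Q^2=(x^2\sin x-Y)^2+x^2Y^2$ gives

$$\frac{d\theta}{dx}=\frac{2Y^2}{P^2+Q^2}=\frac{2}{(x/m-1)^2+x^2}.$$

This is less than one for $x>\sqrt2$. For $x\le\sqrt2$, the function $m/x=\sum_{j\ge1}2/(j^2\pi^2-x^2)$ increases and stays below $0.4$, so the conclusion is the same.

(iii) *If $t_1\le t_m$, then $W\le J_*$.* Let $I(t)$ be the integral of $G$ from the opening of the window. The integral from $0$ to that opening is $2(\pi n+\theta-k)$, which vanishes at the start of the branch and decreases with $k$. Hence $V\le I(t_1)$. Concavity of $\ln G$ gives $I\le G^2/\dot G$ for $t<t_m$, so $I^2/G$ increases there. Thus $V^2/G_1\le I(t_m)^2/G_m$, and $I(t_m)=J_*$ by symmetry.

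In particular, $W\le2\pi(n+1)$ on the whole branch.

## III. Settling of a packing and solid windows

### A. Collision model and settling impulse

We consider finitely many frictionless hard spheres, of arbitrary sizes and masses, in a container with smooth vertical walls. The vector $q$ collects their displacements from a reference packing, and $v=\dot q$. We use the scalar product for which $|v|^2/2$ is the kinetic energy per unit mass. The uniform upward translation $b$ is then a unit vector, and $b\cdot q$ is the rise of the center of mass.

Each contact has a gap $h_j(q)\ge0$, with $h_j(0)=0$ and normal $a_j(q)=\nabla h_j(q)$. We write $a_j=a_j(0)$. The product $a_j(q)\cdot b$ is a positive constant for contacts with the plate and is zero for all others. We take a length $\rho$ so small that no new contact forms for $|q|\le\rho$, and we assume:

- **(P1)** There is $c>0$ such that $b\cdot q\ge c|q|$ for every admissible $q$ with $|q|\le\rho$.
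- **(P2)** There is a vector $\xi$ with $a_j\cdot\xi>0$ for all $j$.

The first condition is the stability we require, and the second says that the packing can be loosened. Both hold, for small $\rho$, in an isostatic packing [11] whose contacts all carry load. There the $a_j$ form a basis in which $b$ has positive coefficients.

A *motion* is a Lipschitz path of $t$, $q$, $v$ and the accumulated contact impulses $\mu_j$. Along it $t$ and $\mu_j$ do not decrease, and

$$dq=v\,dt,\qquad dv=-Gb\,dt+\sum_ja_j(q)\,d\mu_j,\qquad h_j\,d\mu_j=0.\tag{6}$$

An impact is a piece of the path on which $t$ is constant. A *state* is a point of the path that is not inside an impact. Let $u_j=a_j(q)\cdot v$, with positive and negative parts $u_j^\pm$. Our only assumption on collisions is that, between any two states,

$$\sum_j\int u_j^+\,d\mu_j\le e_0^2\sum_j\int u_j^-\,d\mu_j,\qquad e_0<1.\tag{7}$$

This is Stronge's energetic restitution [12], used as an upper bound. It allows lasting contacts and any sequence of binary collisions with coefficients at most $e_0$, including infinite sequences. Our statements hold for every such motion, so uniqueness is not needed. For existence with analytic data, see Ref. [13].

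By Eq. (7), the dissipation $\mathcal D=-\sum_j\int u_j\,d\mu_j$ satisfies

$$\sum_j\int|u_j|\,d\mu_j\le\frac{1+e_0^2}{1-e_0^2}\,\mathcal D.\tag{8}$$

The energy $E=|v|^2/2+G\,b\cdot q$ obeys

$$dE=(b\cdot q)\,dG+\sum_ju_j\,d\mu_j .\tag{9}$$

We will show that a finite impulse removes all of this energy. The difficulty is that many weak collisions might turn the velocity while dissipating almost nothing. We exclude this by compactness. Halm and Posa [14] used an argument of this type to show that a single inelastic multiple impact ends.

Let $G$ be positive and non-increasing, and put $L=3/c^2$. We claim that there is $\delta>0$ with the following property, after reducing $\rho$ if necessary. Any motion in $|q|\le\rho$ with initial energy $E_0>0$ loses at least $\delta E_0$ while $\int G\,dt$ grows by $L\sqrt{E_0}$.

Suppose not. Then there is a sequence of such motions with $\rho\to0$ and relative energy loss tending to zero. Put $dI=G\,dt$ and $p=Gq$. Divide $v$, $I$ and $\mu_j$ by $\sqrt{E_0}$, and divide $p$ by $E_0$. This gives

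$$dp=v\,dI+p\,d\ln G,\qquad dv=-b\,dI+\sum_ja_j(q)\,d\mu_j,\qquad E=\tfrac12|v|^2+b\cdot p .$$

The energy starts at $1$, and its loss is $\int(b\cdot p)\,|d\ln G|+\mathcal D$. Both terms are non-negative, so both tend to zero. By (P1) and Eq. (8),

$$\int|p|\,|d\ln G|\to0,\qquad\sum_j\int|u_j|\,d\mu_j\to0 .$$

Thus $E\to1$ uniformly, even inside impacts, and $v$ and $p$ are bounded. The scalar product of the equation for $v$ with the vector $\xi$ of (P2) then bounds $\sum_j\mu_j$.

We parametrize each path by $I+\sum_j\mu_j$ and extend it as a constant to a common interval. The functions $I$, $\mu_j$ and $v$ are uniformly Lipschitz, and so is $p$ up to a term that tends to zero. A subsequence therefore converges uniformly to a Lipschitz path with

$$p'=vI',\qquad v'=-bI'+\sum_ja_j\mu_j',\qquad\tfrac12|v|^2+b\cdot p=1,\qquad b\cdot p\ge c|p|.\tag{10}$$

Along this path $I$ grows by $L$. The Stieltjes integrals pass to the limit, so $a_j\cdot v=0$ almost everywhere on the set where $\mu_j'>0$. The same is true of $a_j\cdot p$, because $h_j(q)=0$ implies $|a_j\cdot p|=O(\rho|p|)$.

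The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Hence $a_j\cdot v'=0$ almost everywhere on the same set. At a given point of the path, let $\Pi$ be the projection onto the subspace orthogonal to all $a_j$ with $\mu_j'>0$. This subspace contains $p$ and $v'$, so Eq. (10) gives $v'=-I'\,\Pi b$.

Where $I'>0$ we have $p\ne0$ almost everywhere. Otherwise $p'=0$ would give $v=0$, and the energy would vanish. At such points $|\Pi b|\ge b\cdot p/|p|\ge c$, and therefore

$$(b\cdot v)'=-I'\,|\Pi b|^2\le-c^2I' .$$

So $b\cdot v$ falls by at least $c^2L=3$. This is impossible because $|v|\le\sqrt2$, and the claim is proved.

We now apply the claim repeatedly. The energy tends to zero, and the impulses used add up to at most $L\sqrt{E_0}/(1-\sqrt{1-\delta})$. By Eq. (9), a packing at rest stays at rest. In summary:

**Settling law.** *There are a number $K$ and a length $\rho$, depending only on the packing and on $e_0$, with the following property. Under any positive non-increasing gravity, a motion in $|q|\le\rho$ is exactly at rest once $\int G\,dt>K\sqrt{2E_0}$.*

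### B. Results for the vibrated packing

We begin with the flight, starting from a state close to rest at $t=0$. The relative velocity $w=v-\dot z\,b$ satisfies

$$d\big(|w|^2/2\big)=\sum_ju_j\,d\mu_j-\dot z\sum_j(a_j\cdot b)\,d\mu_j .$$

For $t\le2\theta$ we have $\dot z\ge0$, so $|w|$ does not grow from state to state. Afterwards it cannot grow until a contact with the plate closes.

Fix $t'$ slightly below $t_1$. On $[2\theta,t']$ the height $z$ has a positive minimum, while $|q-zb|\le|q(0)|+t_1|v(0)|$. For small enough initial data, no contact with the plate closes in this interval. A layer that starts exactly from rest therefore flies rigidly until $t_1$. For nearby initial states, $E(t')$ is as close to $V^2/2$ as we wish.

While $G$ increases, Eq. (9) shows that $E/G$ does not increase. After $t_m$, $E$ itself does not increase. Hence $\sqrt{2E}\le W+o(1)$ from $t'$ to $t_2$, where $o(1)$ can be made arbitrarily small.

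The window is shorter than $2\pi$. In physical units the displacement therefore stays below

$$2\pi W g/\omega^2\le(n+1)g/f^2 .$$

If this is less than $\rho$, the motion remains in the region where these estimates hold. The settling law then applies from $t_*$, with the available impulse $J_*$.

For the converse, let $\epsilon V$ be the upward velocity of the center of mass just after the landing. By (P1), $\epsilon=0$ only if the landing stops every grain. Equation (6) gives $d(b\cdot v)\ge-G\,dt$. With $D=t_2-t_1$, we obtain

$$b\cdot q(t_2)\ge D\,(\epsilon V-U),\qquad U=\frac1D\int_{t_1}^{t_2}(t_2-t)\,G\,dt\le\frac{G_mD}{2}.\tag{11}$$

We have proved the following.

**Result 1.** *Let the packing satisfy (P1), (P2) and Eq. (7), and let $\Gamma$ lie on branch $n$.*

*(a) If $f^2>(n+1)g/\rho$ and $KW<J_*$, the layer is solid. Moreover, every state close enough to rest at $t=0$ is exactly at rest at $t_2$.*

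*(b) If $\epsilon V>U$, the layer is not solid, at any frequency.*

By property (i), the inequality in (a) holds on an interval at the start of every branch. Close enough to that start, $W$ is so small that the restriction on $f$ is unnecessary. For a collision law with no velocity scale, $\epsilon$ is a constant of the packing. If it is positive, the inequality in (b) holds on an interval at the end of every branch, where $D\to0$.

Such a packing therefore loses its solid state between $\Gamma=1$ and $3.297$, recovers it at $4.603$, and loses it again before $6.362$. The sequence repeats on every branch. Neither inequality contains $f$. When the gaps are linear in $q$, as in a column, $f$ disappears from Eq. (6) altogether.

Part (a) also bears on the order of the transitions. In its range, every motion that passes near the solid cycle at take-off joins that cycle exactly. No small-amplitude wave can branch from the solid state there.

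## IV. Surface grains and melting threshold

The constant $K$ above is not explicit. To obtain numbers we consider the free surface, where fluidization begins [1,3]. As in Ref. [1], we treat the bulk as a completely inelastic ball. We neglect the reaction of the surface grains on it. During the contact window the bulk is then a fixed floor. A surface grain separated from it by an arbitrarily small gap is still falling at speed $V$ when the bulk stops, and it rebounds with an effective coefficient $0<e<1$.

### A. Stacks of grains

We place on this floor a vertical stack of $N$ identical beads. Their heights above the closed stack are $0\le y_1\le\dots\le y_N$. At $t_1$ all beads have $y_i=0$ and $v_i=-V$. The same problem describes a column placed directly on the plate.

Impacts are resolved into binary collisions, in any order and possibly infinitely many. The restitution may take any value in $[0,1]$ between beads and any value in $[0,e]$ at the floor, and it may change from one collision to the next. All remaining impulses act at zero relative velocity.

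We first obtain a maximum principle. Let $\phi(y,v,t)$ be continuous, convex in $v$, and continuously differentiable away from $y=v=0$, where it is negative. Suppose that it increases neither in free flight nor in a collision with the floor. Then *the condition $\phi\le0$ for all beads is preserved.*

To see this, consider the differentiable function $\Psi=\sum_i[\phi(y_i,v_i,t)^+]^2$. Its variation along a motion has three parts.

- The part due to the passage of time is not positive.
- A collision between two beads occurs at equal $y$. It replaces their velocities by intermediate values with the same sum, so by convexity $\Psi$ does not increase. Nor does it increase in a collision with the floor.
- An impulse at zero relative velocity contributes two opposite terms if it acts between beads. It contributes nothing if it acts at the floor.

Hence $\Psi$ remains zero.

For $t\ge t_*$ we choose

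$$\phi=v+\kappa R-\int_t^{t_2}G\,dt',\qquad R=\sqrt{v^2+2Gy},\qquad\kappa=\frac{1+e}{1-e}.\tag{12}$$

At constant gravity, $(v+\kappa R)/G$ is the familiar stopping time of one ball, and functions of this kind appear in Ref. [9]. Its convexity in $v$ is what lets us apply it to a stack.

In flight, $\dot\phi=\kappa\dot Gy/R\le0$. At the floor, $v+\kappa R$ changes from $(\kappa-1)|v|$ to at most $(\kappa+1)e|v|$, and these two quantities are equal. The maximum principle therefore applies. If $\phi\le0$ for all beads at $t_*$, then

$$(\kappa-1)R\le\int_t^{t_2}G\,dt'\le(t_2-t)\,G(t).$$

Thus $v$ and $y$ both tend to zero as $t\to t_2$, and the stack is solid.

If $t_1\ge t_m$, the initial condition $\phi\le0$ is simply $2eV/(1-e)\le J$.

If $t_1<t_m$, we first apply the principle to the landing alone, with $\phi=v+\kappa|v|-2eV/(1-e)$. The outgoing velocities are non-negative, so they are at most $eV$. On $[t_1,t_m]$ we then use

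$$\phi=v^2/G+2y-e^2V^2/G_1 ,$$

whose derivative in flight is $-v^2\dot G/G^2\le0$. This gives $R\le eW$ at $t_m$, and hence $v+\kappa R\le2eW/(1-e)$.

In both cases it is enough that $2eW/(1-e)\le J_*$. For $e\le1/3$ and $t_1<t_m$, this holds automatically by property (iii). For $t_1\ge t_m$ we can insert Eq. (4). We arrive at an explicit criterion.

**Result 2.** *For every $N$, every collision order and every frequency, the stack is solid if*

$$\frac{2e}{1-e}\,W\le J_* .\tag{13}$$

*In particular, for $e\le1/3$ it is solid whenever the landing speed in physical units, $V_c=Vg/\omega$, satisfies*

$$V_c\le\frac{1-e}{1+e}\,\frac{(n+1)g}{f}.\tag{14}$$

Equation (13) has the form of Result 1(a), with $K=2e/(1-e)$ independent of $N$. By property (i), Eq. (14) holds from the start of the branch up to one value $\Gamma_-^{(n)}(e)$, which follows from Eq. (2).

### B. Single grains

We now show that a single bead with constant $e$ has one sharp threshold on each branch. Its chattering region is known numerically [7,8], but bouncing-ball dynamics is intricate enough that uniqueness requires a proof.

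Let $r=t-t_1$, and regard $G$ as a function of $r$. From Eq. (1),

$$\psi(r)\equiv\frac{d\ln G}{dr}=\frac12\cot\Big(x+\frac r2\Big)+\frac12\cot\Big(x-\theta+\frac r2\Big).$$

We compare two systems on the same branch, with $x\le\tilde x$ and $e\le\tilde e$. Then $\tilde D\le D$, and property (ii) gives

$$\psi(r)\ge\tilde\psi(\tilde r)\qquad\text{for }0\le r\le\tilde r<\tilde D.\tag{15}$$

Let $r_j$ be the impact times, with $r_0=0$, and let $\ell_j=r_{j+1}-r_j$. Let $\beta_j$ be the incoming speed divided by $G(r_j)$. Integration of one bounce gives

$$e\beta_j=\int_0^{\ell_j}\Big(1-\frac s{\ell_j}\Big)\frac{G(r_j+s)}{G(r_j)}\,ds,\qquad
\beta_{j+1}=\int_0^{\ell_j}\Big(1-\frac s{\ell_j}\Big)\frac{G(r_{j+1}-s)}{G(r_{j+1})}\,ds .\tag{16}$$

Suppose that all bounces of the second system end inside its window. We show by induction that $r_j\le\tilde r_j$ and $\beta_j\le\tilde\beta_j$. For $j=0$ this is property (i).

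By Eq. (15), the ratio $G(r_j+s)/G(r_j)$ is at least as large as its counterpart in the second system. The first integral in Eq. (16) increases continuously with $\ell_j$, and $e\beta_j\le\tilde e\tilde\beta_j$. Hence $\ell_j\le\tilde\ell_j$ and $r_{j+1}\le\tilde r_{j+1}$.

By Eq. (15) again, the backward ratio $G(r_{j+1}-s)/G(r_{j+1})$ is at most its counterpart. The second integral then gives $\beta_{j+1}\le\tilde\beta_{j+1}$, which completes the induction.

A bead is solid exactly when all its bounces end inside the window, since their durations and speeds then tend to zero. Solidity of the second system thus implies solidity of the first. The bead is solid near the start of the branch by Eq. (13). It is not solid near the end by Eq. (11), with $\epsilon=e$.

**Result 3.** *For each $0<e<1$ there is a unique value $\Gamma_c^{(n)}(e)$, strictly inside branch $n$, below which a single bead is solid and above which it is not. This value is independent of $f$ and does not increase with $e$.*

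Let $\Gamma_s^{(n)}(e)$ be the value up to which all stacks are solid on branch $n$. A single bead is one such stack, so for $e\le1/3$

$$\Gamma_-^{(n)}(e)\le\Gamma_s^{(n)}(e)\le\Gamma_c^{(n)}(e).\tag{17}$$

## V. Threshold values: first and second melting

Equations (2) and (14) give the following values.

| $e$ | 0.15 | 0.20 | 0.25 | 1/3 |
|---|---|---|---|---|
| $\Gamma_-^{(0)}$ | 2.25 | 2.10 | 1.98 | 1.81 |
| $\Gamma_-^{(1)}$ | 5.34 | 5.21 | 5.11 | 4.98 |

To bound $\Gamma_c$ from above, it is enough to follow a few bounces at one value of $\Gamma$. Put $\sigma=t_2-t$ and

$$H(\sigma)=\sigma^2/2-1+\cos\sigma+k(\sigma-\sin\sigma),$$

so that $H''=G$. A bead launched at $\sigma$ with speed $u$ lands at the value $\sigma'$ given by

$$u=H'(\sigma)-\frac{H(\sigma)-H(\sigma')}{\sigma-\sigma'} .$$

Its incoming speed is $H'(\sigma)-H'(\sigma')-u$. It misses the window if $u>H'(\sigma)-H(\sigma)/\sigma$. We take $e=1/4$.

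- For $x=2.40$, we have $\Gamma=2.09$ (rounded upward) and $V=4.126$. The successive launches are $(\sigma,u)=(1.483,\,1.032)$, $(0.581,\,0.198)$ and $(0.112,\,0.031)$. The last one misses the window, since $H'(0.112)\approx0.012$.
- For $x=5.62$, we have $\Gamma=5.21$ (rounded upward) and $V=8.336$. The launches are $(1.326,\,2.084)$ and $(0.461,\,0.399)$. The second speed exceeds its limit, $0.367$.

With Result 3 and Eq. (17), this gives

$$1.98<\Gamma_s^{(0)}\le\Gamma_c^{(0)}<2.09,\qquad5.11<\Gamma_s^{(1)}\le\Gamma_c^{(1)}<5.21 .\tag{18}$$

The closed formula (14) therefore locates both thresholds to about $0.1$.

The coefficient $e$ describes rebound from a granular bed, and it is much smaller than the restitution of two isolated grains. Impact experiments at normal incidence give about $0.15$ for the mean vertical coefficient and about $0.25$ for the mean ratio of speeds [15]. They used other beads and higher speeds than Ref. [1], so they fix only the expected magnitude. Over this range the table stays close to the observed $\Gamma\approx2$ and below the wave onset $\Gamma\approx2.8$ of Ref. [1].

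If we choose $e=1/4$ to match the first transition, no free parameter remains. The surface is then solid from $\Gamma=4.603$, in agreement with the observed inverse transition, and it melts again near $5.2$. This second melting lies below the $f/4$ waves, reported from about $\Gamma=5.5$ upward [2].

## VI. Conclusions

We have shown that the solid state of a vibrated layer is governed by the ratio $W/J_*$ of the landing velocity to the impulse left before take-off. This ratio depends only on $\Gamma$, which accounts for a threshold independent of frequency. It vanishes at the start of every branch, which accounts for the return of the solid. Within our models it is the control parameter sought in Ref. [5]. The threshold rises with dissipation, as it does in those simulations.

Above the threshold, the residual displacements are set by the length $g/\omega^2$. For the grains of Ref. [1], this length is $1.35$ diameters at $40$ Hz and $0.04$ diameters at $225$ Hz. This suggests why one threshold can appear as fluidization at low frequency and as heating or compaction at high frequency. That interpretation is not proved here. What we have derived is the loss of the state of rest.

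The theory has other limits. Result 1 neglects friction, and its constants $K$ and $\rho$ are not explicit. The numbers in Section V rely on a rigid bulk and on an effective coefficient $e$ that we do not compute. We have not treated landings between the branches, the bending waves, or the measured $f^{-3/2}$ law for the dilation.

Finally, the mechanism can be tested in three ways:

1. Reflectivity measurements should show the second melting near $\Gamma=5.2$.
2. A thin cover of grains with a different $e$ should shift both thresholds together, as in the table.
3. A change of waveform at fixed peak acceleration should move the threshold. The derivation of Eq. (14) holds for any periodic drive whose effective gravity decreases from landing to take-off.
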